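# Algorithms for diverse matchings and flows: flexibility and rigidity in the solution space

Claude

*Autonomous unpublished manuscript*

## Abstract

Given a bipartite graph and an integer $s$, we want $s$ perfect matchings whose minimum pairwise Hamming distance is as large as possible. The version that maximizes the sum of the distances is solvable in polynomial time. For the minimum version, to our knowledge, no constant-factor approximation in time polynomial in $s$ and the graph size was known.

We give a deterministic one. It applies to every solution space defined by 0/1 flow conservation, including minimum-cost assignments, binary matrices with prescribed margins and minimum-length systems of disjoint paths. All returned solutions are exactly feasible and, when there are costs, exactly optimal.

The algorithm only optimizes linear functions. Its analysis rests on a dichotomy for the difference of two flows. Either the difference can be taken apart into many well-separated solutions, or fixing a few of its variables excludes a whole neighborhood of one endpoint. We also show that no ratio above $1/2$ is possible unless P = NP, and that linear optimization gives no constant ratio for general solution spaces.

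## 1 Introduction

How much harder is it to find many far-apart solutions than to find one? Austrin, Bercea, Goswami, Limaye and Srinivasan [ABG+25] studied this for $k$-SAT. Their goal was $s$ approximately dispersed solutions at $\mathrm{poly}(s)$ times the cost of a single solution, and they reached it for the exponential-time algorithms of PPZ and Schöning.

The announced refutation of the Exponential Time Hypothesis [Ope26] changes the benchmark for $k$-SAT. It leaves the question open for problems where one solution already takes polynomial time. Goswami and Srinivasan [GS26] ask which formulas allow diverse solutions in polynomial time. This paper treats matchings and flows.

**Flow formulas.** A *flow formula* $\mathbf F$ consists of a directed multigraph $G=(V,E)$, an integer $b(v)$ for each vertex, and a set $M\subseteq E$ of *measured* arcs. Its solution space is
$$\Omega=\{x\subseteq E:\ \deg_x^+(v)-\deg_x^-(v)=b(v)\text{ for all }v\in V\}.$$
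We write $\|x\|=|x\cap M|$ and $d(x,y)=\|x\triangle y\|$, and put $n=|V|+|E|$. For $M=E$, $d$ is the Hamming distance. Unmeasured arcs serve as auxiliary variables. Bipartite perfect matchings are the basic example.

**Dispersion.** For a multiset of solutions, $\mathrm{minPD}$ is the smallest distance between two of its members. Let $\text{Opt-min}(\mathbf F,s)$ be the largest value of $\mathrm{minPD}$ over multisets of $s\ge2$ solutions.

**Known algorithms.** Maximizing the *sum* of pairwise distances takes polynomial time for bipartite matchings and shortest paths [HKK+22a], and there are general approximation frameworks for it [GGK+22, HKK+22b]. As [HKK+22b] points out, comparable results were missing for the minimum.

For the minimum, exact algorithms are known when both $s$ and the distance are parameters [FGP+21, FKU24]. The exact problem is W[1]-hard in $s$ even for shortest paths [FKU24]. The algebraic method for exact matching [MVV87] can track all distances at once, which gives ratio $1/2$ in randomized time $n^{O(s)}$.

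The closest work is that of Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan [GLM+26], who give polynomial-time approximations for the bases of one matroid. They cite diverse median strings [CKPR26] as the only earlier result of that type. Matchings pose a different difficulty, because two of them may differ in one long alternating cycle that has to be switched as a whole. This leaves two questions.

- Is there a constant-factor approximation for matchings in time $\mathrm{poly}(n,s)$?
- Can an optimization algorithm supply it? In [ABG+25], Min-Ones is used to approximate the case $s=2$, but this route is judged unlikely to extend to larger $s$.

> **Main result, informal.** For flow formulas, both answers are yes. Polynomially many minimum-cost flow computations produce $s$ solutions whose minimum distance is within an absolute constant factor of the optimum.

### 1.1 Main Technical Lemmata

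As in [ABG+25], we use the farthest insertion method of Gonzalez [Gon85]. The work lies in constructing the oracle that it needs.

> **Lemma 1 (Farthest point oracle).** Given a flow formula and $P_1,\dots,P_m\in\Omega$ with $1\le m\le s$, one can find deterministically, in time $\mathrm{poly}(n,s)$, a solution $x$ with
> $$\min_i d(x,P_i)\ \ge\ 2^{-15}\max_{z\in\Omega}\min_i d(z,P_i).$$
>
> **Lemma 2 (Flexible or rigid, informal).** Cut the difference of two solutions $P$ and $c$ into $t$ pieces of equal length. Then one of the following holds.
>
> 1. Optimizing signed sums of the pieces produces a solution far from any given $2^{\Omega(t)}$ solutions.
> 2. Outside a small exceptional set, a solution near $P$ can agree with $c$ in only a small fraction of the pieces.

Lemmas 6 and 7 give the two alternatives formally.

### 1.2 Results on Dispersion

**Theorem 3.** There is a deterministic algorithm that, given a satisfiable flow formula $\mathbf F$ and $s\ge 2$, runs in time $\mathrm{poly}(n,s)$ and returns $s$ solutions with
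$$\mathrm{minPD}\ \ge\ 2^{-16}\cdot\text{Opt-min}(\mathbf F,s).$$

The next theorem shows that a constant loss is unavoidable, and that the analysis has to use the graph.

**Theorem 4.**

(a) For flow formulas, achieving any ratio greater than $1/2$ is NP-hard.

(b) Fix $0<\gamma<1$. Suppose that a randomized algorithm accesses an arbitrary set $\Omega\subseteq\{0,1\}^n$ only through an oracle that maximizes linear functions. If it achieves ratio $\gamma$ for $s=3$ with probability at least $1/2$, then it makes $2^{\Omega(\gamma^2n)}$ queries.

**Remark.** Theorem 3 is a qualitative result. Its ratio is far from $1/2$, and the exponent of $s$ is an enormous absolute constant. We have not optimized either. The best ratio, and the case of perfect matchings in non-bipartite graphs, remain open.

### 1.3 Generalizations and applications

**Corollary 5.** Each of the following solution spaces has a deterministic $\mathrm{poly}(n,s)$-time constant-factor approximation for minimum dispersion.

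1. The satisfying assignments of a conjunction of constraints "between $\alpha$ and $\beta$ of these literals are true", in which no literal occurs twice.
2. Perfect matchings, matchings and degree-constrained subgraphs of a bipartite graph. This includes 0/1 matrices with prescribed row and column sums.
3. Orientations of a graph with prescribed out-degrees.
4. Unions of $k$ arc-disjoint, or internally vertex-disjoint, $u$–$v$ paths of minimum total length, in a digraph with positive lengths.

In each case one may restrict to the solutions that minimize a given linear cost, and one may weight the Hamming distance by arbitrary nonnegative rationals.

### 1.4 Technical Overview: Proof sketches for Lemmas 1 and 2

**Restrictions.** Let $z$ be the farthest solution, let $c$ be the known solution nearest to it, and put $w=d(z,c)$. Force each variable to agree with $c$ with probability $\Theta(\log s/w)$, in the manner of random separation [CCC06]. Then compute the remaining solution $x$ that is farthest from $c$. With probability $1/\mathrm{poly}(s)$ the solution $z$ survives, and then $d(x,c)\ge w$.

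The danger is that $x$ lies near another known solution $P$. In that case $x\triangle P$ is a short union of cycles which nevertheless passes through $\Omega(\log s)$ scattered arcs of $P\triangle c$.

**Signs.** We show that such a union of cycles exists only when $P\triangle c$ can be taken apart. Give the pieces of $P\triangle c$ random signs and maximize the resulting weight. If the expected optimum is large, some optimizer is far from all known solutions.

If it is small, the dual potentials define a metric on the vertices. Most pieces are far apart in this metric, because potentials have too few degrees of freedom to fit random signs otherwise. A short union of cycles is also short in the metric, so it reaches most pieces only through local cycles. But local cycles would let us switch the pieces independently, which would make the optimum large.

Building a metric from dual solutions and growing regions in it is a classical idea [LR99]. The degrees-of-freedom step was suggested by the fact that 4-regular graphs have exponentially many Eulerian orientations [Sch83].

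### 1.5 Organization of the paper

Section 2 proves the dichotomy. Section 3 proves Lemma 1 and Theorem 3, and Section 4 proves Corollary 5. Appendix A constructs the restrictions deterministically. Appendix B proves Theorem 4.

## 2 The difference of two flows is flexible or rigid

**Preliminaries.** In this section $G$ is any digraph with a set of measured arcs. An arc set is *Eulerian* if every vertex has equal in-degree and out-degree in it. Equivalently, it is an arc-disjoint union of simple directed cycles. For $\phi:V\to\mathbb R$ and an arc $e=(u,v)$, put $\nabla\phi(e)=\phi(v)-\phi(u)$.

We use integrality and duality for circulations [Sch03]. For arc weights $a$,
$$\max_{f\text{ Eulerian}}a(f)\;=\max_{\substack{f\text{ circulation}\\ 0\le f\le1}}\sum_e a(e)f(e)\;=\;\min_\phi\sum_{e}\big(a(e)-\nabla\phi(e)\big)^+, \tag{1}$$
and a maximizing Eulerian set can be found in polynomial time.

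### 2.1 Blocks and width

Fix an Eulerian set $Z$ with $\ell=\|Z\|$, a decomposition of $Z$ into simple cycles, and an integer $\rho\ge1$. Call a cycle $C$ of the decomposition *long* if $\|C\|\ge16\rho$, and *short* otherwise.

- Cut each long cycle into an even number of consecutive paths, each with exactly $\rho$ measured arcs, and a *remainder* with fewer than $2\rho$ measured arcs. These paths are the *windows*. Number them consecutively along the cycle.
- Group the short cycles greedily into *bundles*. Each bundle has at most $32\rho$ measured arcs, and all but one have at least $16\rho$.

Windows and bundles are called *blocks*. There are at most $\ell/\rho$ windows and at most $\ell/\rho+1$ blocks. The remainders contain at most $\ell/8$ measured arcs in total.

A sign vector $\sigma$ assigns $\sigma_B\in\{-1,1\}$ to each block $B$. Put $a_\sigma(e)=\sigma_B$ if $e$ is a measured arc of $B$, and $a_\sigma(e)=0$ on all other arcs of $G$. Define
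$$h(\sigma)=\max_{f\text{ Eulerian in }G}a_\sigma(f),\qquad \omega=\mathbb E\,h(\sigma).$$
Expectations in this section are over uniformly random $\sigma$. We call $\omega$ the *width* of $Z$. The maximum ranges over all Eulerian sets of $G$, not only the subsets of $Z$.

### 2.2 Large width gives a far point

**Lemma 6 (Flexibility).** Let $g_1,\dots,g_m$ be arc sets, with $1\le m\le s$. There is a sign vector $\sigma$ such that every Eulerian set $f$ with $a_\sigma(f)=h(\sigma)$ satisfies
$$\min_k\|f\triangle g_k\|\ \ge\ \omega-8\sqrt{\rho\ell\ln s}.$$

*Proof.* We have $a_\sigma(g_k)=\sum_B\sigma_B\|g_k\cap B\|$ and $\sum_B\|g_k\cap B\|^2\le32\rho\ell$. For vectors $v_1,\dots,v_m$, the standard maximal inequality [Mas00] states that
$$\mathbb E\max_k\langle\sigma,v_k\rangle\le\sqrt{2\ln m}\,\max_k\|v_k\|_2 .$$
Hence some $\sigma$ satisfies $h(\sigma)-\max_ka_\sigma(g_k)\ge\omega-8\sqrt{\rho\ell\ln s}$. Finally, $\|f\triangle g_k\|\ge a_\sigma(f)-a_\sigma(g_k)$. ∎

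### 2.3 Small width gives rigidity

**Lemma 7 (Rigidity).** There is a set $X$ of measured arcs of $Z$ with the following properties.

1. $X$ contains every measured arc of $Z$ that is not in a window, and $|X|\le\ell/8+10\omega$.
2. For every Eulerian set $y$ of $G$, the number of windows in which $y$ has a measured arc outside $X$ is at most
$$\frac{768\,\omega+256\,\|y\|}{\rho}.$$

**Proof organization.** We first define a metric from the dual solutions. Claim 8 shows that most windows have disjoint neighborhoods in it. Claim 9 bounds the number of arcs that lie on a cycle inside such a neighborhood. Claim 10 handles the other arcs.

**The dual metric.** For each $\sigma$, fix a minimizer $\phi_\sigma$ in (1) for the weights $a_\sigma$. Let $y$ be any fixed Eulerian set. Using $|u|=2u^+-u$ and $\sum_{e\in y}\nabla\phi_\sigma(e)=0$, we get
$$\sum_{e\in y}|a_\sigma(e)-\nabla\phi_\sigma(e)|\le2h(\sigma)-a_\sigma(y).$$
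Since $\mathbb E\,a_\sigma(y)=0$,
$$\mathbb E\sum_{e\in y}|a_\sigma(e)-\nabla\phi_\sigma(e)|\le2\omega. \tag{2}$$
Define a pseudometric on $V$ by
$$\Delta(u,v)=\mathbb E\,|\phi_\sigma(u)-\phi_\sigma(v)|.$$
By (2), every Eulerian set $y$ satisfies
$$\sum_{(u,v)\in y}\Delta(u,v)\le2\omega+\|y\|. \tag{3}$$

Put $r=\rho/128$. Let $\mathcal I$ be either the set of all odd-numbered windows or the set of all even-numbered windows. The next window along the cycle after a window of $\mathcal I$ is never in $\mathcal I$.

Call two distinct windows of $\mathcal I$ *close* if one has a vertex $u$ and the other has a vertex $v$ with $\Delta(u,v)\le2r$. Fix a maximal collection of disjoint close pairs, and let $k$ be its size.

**Claim 8.** $k\le64\,\omega/\rho$.

*Proof.* Assume $k\ge1$. For the $j$-th pair, mark witnesses $u_j$ and $v_j$ on the two windows, with $\Delta(u_j,v_j)\le2r$. We regard the marks as positions on the respective cycles.

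The $2k$ marks cut the cycles containing them into $2k$ arc-disjoint directed intervals. A cycle with one mark forms one interval. An interval that starts in a window $W$ contains the entire window following $W$. Call this its *private* window.

Form a directed multigraph $H$ with one node for each pair and one arc for each interval. The arc goes from the pair of the starting mark to the pair of the ending mark. Thus $H$ has $k$ nodes and $2k$ arcs. For vectors $q$ indexed by the intervals, define the seminorm
$$N(q)=\min_{\psi\in\mathbb R^k}\sum_I|q_I-\nabla\psi(I)|.$$
Let $q^\sigma_I=a_\sigma(I)$. We bound $\mathbb E\,N(q^\sigma)$ from both sides.

*Upper bound.* Take $\psi(j)=\phi_\sigma(u_j)$. The differences $\nabla\phi_\sigma$ telescope along each interval, and each mark $v_j$ starts one interval and ends one. By (2) with $y=Z$,
$$\mathbb E\,N(q^\sigma)\le2\omega+2\sum_j\Delta(u_j,v_j)\le2\omega+k\rho/32. \tag{4}$$

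*Lower bound.* Let $\tau\in\{-1,1\}^{2k}$ list the signs of the private windows. Then $q^\sigma=\rho\tau+p$, where $p$ depends only on the other signs. Since $\tau$ is symmetric and $N$ is a seminorm,
$$\mathbb E\,N(\rho\tau+p)=\tfrac12\,\mathbb E\big[N(\rho\tau+p)+N(\rho\tau-p)\big]\ge\rho\,\mathbb E\,N(\tau).$$

The minimum defining $N(\tau)$ is attained at an integral $\psi$. Indeed, replace $\psi$ by $\lfloor\psi+\theta\rfloor$ for a uniform $\theta\in[0,1)$. This rounds each $\nabla\psi(I)$ to a neighboring integer without bias, and so preserves its expected distance from the integer $\tau_I$.

Consequently, if $N(\tau)\le k/8$, then $\tau$ equals some $\nabla\psi$ outside a set $F$ of at most $k/8$ arcs. Such a $\tau$ is determined by $F$, its values on $F$, and its values on a fixed spanning forest of $H-F$. The forest has at most $k-1$ arcs. The number of these $\tau$ is therefore at most
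$$2^{k-1}\sum_{j\le k/8}\binom{2k}{j}2^j\ \le\ 2^{k-1}\cdot2^{2k\,(H_2(1/16)+1/16)}\ \le\ 2^{2k-1},$$
where $H_2$ is the binary entropy and $H_2(1/16)<0.34$.

So $N(\tau)>k/8$ with probability at least $1/2$, and $\mathbb E\,N(q^\sigma)\ge k\rho/16$. Together with (4), this gives $k\rho/32\le2\omega$. ∎

Call a window of $\mathcal I$ *isolated* if it is in none of the $k$ pairs. For an isolated window $W$, let
$$R_W=\{v\in V:\ \Delta(u,v)\le r\text{ for some vertex }u\text{ of }W\}.$$
By maximality, no two isolated windows are close. Hence the sets $R_W$ are pairwise disjoint.

Let $X_{\mathcal I}$ be the set of measured arcs that belong to an isolated window $W$ and lie on a directed cycle of the induced subgraph $G[R_W]$.

**Claim 9.** $|X_{\mathcal I}|\le4\omega$.

*Proof.* An isolated window $W$ is a simple directed path in $G[R_W]$. It therefore meets each strongly connected component of $G[R_W]$ in a contiguous subpath, if at all. Every arc of $X_{\mathcal I}\cap W$ lies in one of these subpaths.

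Close each subpath by a simple return path inside its component, and add up the resulting closed walks. This gives a circulation $f_W$ that is supported in $G[R_W]$, takes values in $\{0,1,2\}$, and is at least $1$ on $X_{\mathcal I}\cap W$.

Since the sets $R_W$ are disjoint,
$$f_\sigma=\tfrac12\sum_{W\text{ isolated},\ \sigma_W=1}f_W$$
is a circulation with values in $[0,1]$. The expectation $\mathbb E[\mathbf 1_{\sigma_W=1}\,a_\sigma(e)]$ equals $1/2$ if $e$ is a measured arc of $W$, and equals $0$ otherwise. By (1),
$$\omega\ \ge\ \mathbb E\sum_ea_\sigma(e)f_\sigma(e)\ =\ \tfrac14\sum_W\sum_{e\in W\cap M}f_W(e)\ \ge\ \tfrac14|X_{\mathcal I}|. \qquad ∎$$

**Claim 10.** An Eulerian set $y$ has a measured arc outside $X_{\mathcal I}$ in at most $(2\omega+\|y\|)/r$ isolated windows.

*Proof.* Let $e\in y$ be such an arc in an isolated window $W$. It lies on a directed cycle of $y$. Since $e\notin X_{\mathcal I}$, this cycle leaves $R_W$.

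Follow the cycle from the tail of $e$ to its first vertex outside $R_W$. By the triangle inequality, the arcs traversed have total $\Delta$-length greater than $r$. Their tails all lie in $R_W$, so different windows yield disjoint sets of arcs. The claim follows from (3). ∎

**Proof of Lemma 7.** Let $X$ consist of the measured arcs of all remainders and bundles, together with $X_{\mathcal I}$ for both choices of $\mathcal I$.

The union of the bundles with positive sign is Eulerian. Hence the bundles contain at most $2\omega$ measured arcs. With Claim 9, this gives $|X|\le\ell/8+2\omega+8\omega$.

Now fix an Eulerian set $y$. For each $\mathcal I$, at most $2k\le128\omega/\rho$ windows are not isolated, by Claim 8. By Claim 10, $y$ has a measured arc outside $X$ in at most $128(2\omega+\|y\|)/\rho$ isolated windows. Summing over the two choices of $\mathcal I$ gives part 2. ∎

## 3 From linear optimization to dispersion

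**Notation.** For $P\in\Omega$, the residual graph $G_P$ is obtained from $G$ by reversing the arcs of $P$. Arcs keep their names. A set $x$ is in $\Omega$ exactly when $x\triangle P$ is Eulerian in $G_P$.

In particular, for $c\in\Omega$ and $S\subseteq E$, we can find in polynomial time a solution farthest from $c$ among those that agree with $c$ on $S$. To do so, delete $S$ from $G_c$ and find an Eulerian set with the most measured arcs.

The following lemma replaces the random restriction of Section 1.4. It is proved in Appendix A.

**Lemma 11 (Restriction families).** Given a set $M$ and integers $t\ge1$ and $1\le w\le|M|$, one can construct in time $2^{O(t)}\mathrm{poly}(|M|)$ a family $\mathcal S(w,t)$ of subsets of $M$ with the following property. For every $T\subseteq M$ with $|T|=w$, and every collection of at most $4^t$ subsets of $M\setminus T$ of size at least $w/16$ each, some $S\in\mathcal S(w,t)$ is disjoint from $T$ and meets every set in the collection.

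### 3.1 The farthest point oracle: proof of Lemma 1

Put $t=\lceil2^{34}\ln s\rceil$. Replace each measured arc by a path of $t$ measured arcs, with $b=0$ at the new vertices. This preserves the solutions and multiplies all distances by $t$. We may therefore assume that all distances are multiples of $t$.

> **Algorithm Farthest$(P_1,\dots,P_m)$**
>
> 1. *Signs.* For every ordered pair $P,c$ of given solutions with $d(P,c)>0$, cut $Z=P\triangle c$ into blocks in $G_P$, using $\rho=\|Z\|/t$. For every sign vector $\sigma$, compute an Eulerian set $f$ of $G_P$ that maximizes $a_\sigma$, and record $P\triangle f$.
> 2. *Restrictions.* For every given solution $c$, every $1\le w\le|M|$ and every $S\in\mathcal S(w,t)$, record a solution farthest from $c$ among those that agree with $c$ on $S$.
> 3. Among $P_1$ and the recorded solutions, return one that maximizes $\min_i d(\cdot,P_i)$.

Each pair in Step 1 has at most $t+1$ blocks. The running time is thus $2^{O(t)}\mathrm{poly}(n,s)=\mathrm{poly}(n,s)$.

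Let $z\in\Omega$ maximize $\min_i d(z,P_i)$, and let $w$ be the maximum. We may assume $w>0$. Let $c$ be a given solution with $d(z,c)=w$.

Write $Z_i=P_i\triangle c$ and $\ell_i=\|Z_i\|$. Call $i$ *relevant* if $\ell_i\ge w/2$. For relevant $i$, let $\rho_i=\ell_i/t$, and let $\omega_i$ be the width of $Z_i$ in $G_{P_i}$, for the blocks used in Step 1.

**Case 1: some relevant $i$ has $\omega_i\ge2^{-13}\ell_i$.** Apply Lemma 6 in $G_{P_i}$ with $g_k=P_k\triangle P_i$. It shows that Step 1 records a solution $x=P_i\triangle f$ such that, for every $k$,
$$d(x,P_k)=\|f\triangle g_k\|\ \ge\ \omega_i-8\ell_i\sqrt{\frac{\ln s}{t}}\ \ge\ 2^{-14}\ell_i\ \ge\ 2^{-15}w.$$

**Case 2: every relevant $i$ has $\omega_i<2^{-13}\ell_i$.** Let $T=(z\triangle c)\cap M$, so that $|T|=w$. Since
$$w\le d(z,P_i)=w+\ell_i-2|T\cap Z_i|,$$
we have $|T\cap Z_i|\le\ell_i/2$.

For relevant $i$, let $X_i$ be the set given by Lemma 7. It has size at most $\ell_i/8+10\omega_i\le\ell_i/4$. Put
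$$A_i=(Z_i\cap M)\setminus(T\cup X_i).$$
Then $|A_i|\ge\ell_i/4$, and every arc of $A_i$ lies in a window of $Z_i$.

For each set $J$ of at most $t/8$ windows of $Z_i$, let $A_{i,J}$ be the part of $A_i$ outside these windows. It satisfies
$$|A_{i,J}|\ge\ell_i/4-(t/8)\rho_i=\ell_i/8\ge w/16.$$
There are at most $s2^t\le4^t$ pairs $(i,J)$. By Lemma 11, some $S\in\mathcal S(w,t)$ avoids $T$ and meets every $A_{i,J}$. So for every relevant $i$, the set $S\cap A_i$ meets more than $t/8$ windows of $Z_i$.

Let $x$ be the solution recorded in Step 2 for $c$, $w$ and $S$. Since $z$ agrees with $c$ on $S$, we have $d(x,c)\ge w$. If $i$ is not relevant, then $d(x,P_i)\ge w-\ell_i>w/2$.

If $i$ is relevant, consider $y=x\triangle P_i$, which is Eulerian in $G_{P_i}$. On $S\cap Z_i$, the solution $x$ agrees with $c$ and hence differs from $P_i$. Thus $y\supseteq S\cap A_i$, and part 2 of Lemma 7 gives
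$$\frac t8<\frac{768\,\omega_i+256\,\|y\|}{\rho_i}.$$
Multiply by $\rho_i$ and use $768\,\omega_i<3\ell_i/32$. This gives $256\|y\|>\ell_i/32$, and therefore
$$d(x,P_i)=\|y\|>2^{-13}\ell_i\ge2^{-14}w.$$

In both cases a recorded solution is at distance at least $2^{-15}w$ from all the $P_i$. ∎

### 3.2 Farthest insertion: proof of Theorem 3

Find one solution by a flow computation. Then apply Lemma 1 a further $s-1$ times, each time adding the returned solution to the list.

Let $D=\text{Opt-min}(\mathbf F,s)$ and fix an optimal multiset. No solution is at distance less than $D/2$ from two of its members. So as long as the list has fewer than $s$ entries, some member of the optimal multiset is at distance at least $D/2$ from all of them.

Each inserted solution is therefore at distance at least $2^{-15}D/2$ from all earlier ones. ∎

## 4 Applications and generalizations

We prove Corollary 5.

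**Cardinality constraints.** Create a vertex for each constraint, and one extra vertex $o$. A variable becomes a measured arc from the constraint where it occurs positively to the constraint where it occurs negatively. A missing end is placed at $o$. Let $\deg^-(v)$ be the in-degree of $v$ in this graph. The number of true literals at $v$ is
$$\deg_x^+(v)-\deg_x^-(v)+\deg^-(v).$$
For a constraint $v$ with bounds $0\le\alpha\le\beta$, we may assume that $\beta$ is at most its number of literals. Add $\beta-\alpha$ unmeasured arcs from $v$ to $o$, and set $b(v)=\beta-\deg^-(v)$. Choose $b(o)$ so that the values of $b$ sum to zero.

The equation at $o$ follows from the others. Thus the restrictions of the solutions to $M$ are exactly the satisfying assignments. This proves item 1.

**Matchings and orientations.** In a bipartite graph, express degree bounds on the left with the edge variables, and degree bounds on the right with their negations. For orientations, use one variable per edge, occurring positively at one endpoint and negatively at the other. No literal occurs twice, so items 2 and 3 follow from item 1.

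**Optimal solutions.** Given a linear cost, compute optimal dual potentials. By complementary slackness, the minimum-cost solutions are those that use every arc of negative reduced cost and no arc of positive reduced cost. Delete these arcs and adjust $b$. The result is again a flow formula, and distances are unchanged.

**Disjoint paths.** With positive lengths, a minimum-length 0/1 flow of value $k$ from $u$ to $v$ has no directed cycle, so it is a union of $k$ arc-disjoint paths. For vertex-disjoint paths, first replace each vertex other than $u$ and $v$ by an unmeasured arc. This proves item 4.

**Weighted distances.** Let the arcs have weights $\mu_e\ge0$, and suppose that the optimum $D^*$ is positive. Among the numbers $2^j\mu_e$ with $0\le j\le\log_2|E|$ there is a value $D\in[D^*/2,D^*]$. We try each positive candidate $D$ and keep the best result.

Replace each arc $e$ by a path of $\lfloor2|E|\min(\mu_e,D)/D\rfloor$ measured arcs, leaving it unmeasured if this number is zero. A weighted distance of at least $D$ becomes a distance of at least $|E|$. Conversely, a new distance $d'$ implies a weighted distance of at least $d'D/(2|E|)$. Theorem 3 now gives ratio $2^{-18}$. ∎

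## Appendix A. Restriction families: the proof of Lemma 11

We combine pairwise independence with expander walks, using two standard facts from [HLW06].

- For every $\lambda>0$ there are explicit constant-degree graphs on any square number of vertices whose nontrivial normalized eigenvalues are at most $\lambda$ in absolute value. Powers of the Margulis graphs suffice.
- In such a graph, an $L$-step random walk from a uniform vertex stays inside a given set of density $\beta$ with probability at most $(\beta+\lambda)^L$.

Let $K$ be the power of two with $4w\le K<8w$. Identify $M$ with a subset of the smallest field $\mathbb K$ of characteristic two with at least $8|M|$ elements. Fix $Y\subseteq\mathbb K$ of size $|\mathbb K|/K$. A *seed* $(\xi,\eta)\in\mathbb K^2$ defines the set
$$R=\{e\in M:\ \xi e+\eta\in Y\}.$$
For a uniform seed, the events $e\in R$ are pairwise independent and have probability $1/K$.

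Place an expander with $\lambda=1/512$ on the seeds, and let $L=1024t$. For every $L$-step walk and every subset of its seeds, put the union of the corresponding sets $R$ into $\mathcal S(w,t)$. This takes time $2^{O(t)}\mathrm{poly}(|M|)$.

Now fix $T$ and a set $A$ of the collection. Choose $A'\subseteq A$ of size $a=\lceil w/16\rceil\le w$. Call a seed *good for $A$* if $R\cap(A'\cup T)$ is a single element of $A'$. By pairwise independence, the fraction of good seeds is at least
$$\frac aK\Big(1-\frac{a+w}K\Big)\ge\frac a{2K}\ge\frac1{256}.$$
A random walk contains no good seed for $A$ with probability at most $(1-1/512)^L\le e^{-2t}<4^{-t}$. By the union bound, some walk contains a good seed for every $A$ in the collection. Take $S$ to be the union of those sets $R$ on this walk that avoid $T$. ∎

## Appendix B. Limits on approximation: the proof of Theorem 4

**Part (a).** The following timetable problem is NP-complete [EIS76]. We are given teachers, classes, the hours at which each is available, and a set of *required* teacher–class pairs. We must give each required pair an hour available to both, so that no teacher or class has two meetings in the same hour.

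For each pair that is not required, add a new hour available only to that teacher and that class. The instance is feasible exactly when *all* teacher–class pairs can now be scheduled.

Build an acyclic graph with one measured arc for each teacher, hour and class. Connect these by unmeasured arcs in the order source, teacher, hour, class, sink, according to availability. Ask for one unit of flow from the source to the sink. The solutions are the available triples (teacher, hour, class).

Let $s$ be the number of teacher–class pairs. Two triples are at distance at least $4$ if they share at most one entry, and at distance at most $2$ otherwise. A collection of $s$ triples that pairwise share at most one entry is exactly a schedule of all pairs. So the optimum is at least $4$ for feasible instances and at most $2$ for infeasible ones. ∎

**Part (b).** Work in $\{-1,1\}^n$, with $n$ large, and put $r=\lfloor\gamma n/7\rfloor$. Let $\Omega_0$ consist of the points within distance $r$ of $\mathbf 1$ or $-\mathbf 1$. Let $\Omega=\Omega_0\cup\{z\}$ for a uniformly random $z$.

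With probability $1-o(1)$, the triple $\mathbf 1,-\mathbf 1,z$ has minimum distance at least $n/3$. Any three points of $\Omega_0$ include two at distance at most $2r<\gamma n/3$. So the algorithm has to output $z$.

Let the oracle return a fixed maximizer over $\Omega_0$ unless $z$ is strictly better. Consider a fixed query vector $a$. Let $I$ index its $r$ largest entries in absolute value, and put $\alpha=\min_{j\in I}|a_j|$.

The two points that match the signs of $a$ on $I$ and are constant elsewhere belong to $\Omega_0$. One of them has value at least $\sum_{j\in I}|a_j|$. If $\alpha=0$, this is the largest possible value.

If $\alpha>0$, then $z$ can be strictly better only in one of two events:

- $z$ disagrees with the signs of $a$ on fewer than $r/4$ indices of $I$;
- $\sum_{j\notin I}a_jz_j>\alpha r/2$.

By Hoeffding's inequality, these events have probability at most $e^{-r/8}$ and $e^{-r^2/(8n)}$ respectively.

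Fix the algorithm's random bits and consider the queries it makes when all answers come from $\Omega_0$. If there are $Q$ of them, the probability that any of them reveals $z$ is at most $2Qe^{-r^2/(8n)}$. The probability that the output of this run contains $z$ is at most $3\cdot2^{-n}$. Success with probability $1/2$ therefore requires $Q=2^{\Omega(\gamma^2n)}$. ∎
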